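\documentclass{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[The exact order of the marginal value of capital]{Optimal Savings in a Stochastic Environment:\\ The Exact Order of the Marginal Value of Capital}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite-horizon savings problem of Liu, Sethi, Wong and Yam, with stochastic capital, stochastic population and Cobb--Douglas production. For utilities controlled by a power $x^{1-\gamma}$, $0<\gamma<1$, they solved the Hamilton--Jacobi--Bellman (HJB) equation and placed the marginal value of capital $V_K$ between two bounds. These bounds match only if $\gamma$ equals the capital share. We determine $V_K$ up to a constant factor, uniformly in time, capital and population. The answer is one explicit expression in the two utilities. It is valid whenever halving the capital raises $V_K$ by at most a fixed factor, and we give a necessary and sufficient condition on the utilities for this property. The condition covers the earlier assumptions and all utilities of bounded relative risk aversion. We also prove classical solvability for concave utilities that need not be differentiable, and uniqueness with no upper bound on the solution or its derivative.
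\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Literature review}
Ramsey \cite{Ramsey} found that, on an optimal deterministic path, saving times marginal utility equals the gap between a bliss level and current utility. Merton \cite{Merton} made the population random. With Cobb--Douglas production and a geometric Brownian population, the HJB equation has one space variable. It was solved by Morimoto and Zhou \cite{MZ} for bounded consumption rates, and by Huang and Khalili \cite{HK} for unbounded rates on an infinite horizon. Arrow, Bensoussan, Feng and Sethi \cite{ABFS} studied non-exponential population growth, which makes the population a second state variable.

The closest work to ours is that of Liu, Sethi, Wong and Yam \cite{LSWY}, where both states are diffusions. Let $\beta$ be the capital share and $k$ the capital per head. They require the running and terminal utilities to satisfy $u_1'(x)\lesssim x^{-\gamma}$ and $u_2'(x)\asymp x^{-\gamma}$ with $0<\gamma<1$. They also impose conditions on $u_1''$ and $u_2'''$, and require the relative risk aversion of $u_2$ to lie between $\beta$ and $\gamma$. Their main theorem gives a classical solution with
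\begin{equation}\label{old}
\begin{aligned}
k^{-\gamma}&\lesssim v_K\lesssim k^{-\gamma}+k^{-\beta}&&(\beta\ge\gamma),\\
k^{-\beta}(1+k^{1-\beta})^{\frac{\beta-\gamma}{1-\beta}}&\lesssim v_K\lesssim k^{-\gamma}&&(\beta<\gamma).
\end{aligned}
\end{equation}
It is unique among solutions that satisfy \eqref{old} and a polynomial bound on $|v|$.

Classical regularity for another two-dimensional growth model, with a bounded consumption rate, is proved in \cite{ABG}. Examples of non-uniqueness for related one-dimensional equations are given in \cite{Hosoya,Zhu}.

\subsection{Model formulation and HJB equation}
We use the model of \cite{LSWY}. Starting from $(K,N)\in\mathbb R_+^2:=(0,\infty)^2$ at time $t$, capital and population evolve by
\[
dK_s=[F(K_s,N_s)-N_sc_s]\,ds+\epsilon K_s\,dW_K(s),\qquad dN_s=f(N_s)\,ds+\sigma N_s\,dW_N(s).
\]
Here $\epsilon,\sigma>0$ and $W=(W_K,W_N)$ is a planar Brownian motion. A progressively measurable $c\ge0$ is admissible if capital stays positive and $\int_t^Tc_sN_s/K_s\,ds<\infty$ almost surely. The value function is
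\[
V(t,K,N)=\sup_c\,\E\Big[\int_t^TN_su_1(c_s)\,ds+N_Tu_2(K_T/N_T)\Big].
\]

\begin{Assumption}[Production and population, as in \cite{LSWY}]\label{A1}
$F(K,N)=AK^\beta N^{1-\beta}$ with $A>0$ and $0<\beta<1$. The drift $f\in C^1[0,\infty)$ satisfies $f(0)=0$ and $|f'|\le C_f$.
\end{Assumption}

\begin{Assumption}[Utilities]\label{A2}
The functions $u_1,u_2:(0,\infty)\to\mathbb R$ are concave and nondecreasing, and $u_i(x)\ge-C(1+x^{-m})$ for some $C,m>0$. Moreover $u_1'>0$ and $u_1'(\infty)=0$.
\end{Assumption}

Throughout, $u_i'$ is the right derivative and $u_i(0):=u_i(0+)\ge-\infty$. The choice $u_2=0$ is allowed. Put
\[
u_1^*(p)=\sup_{c>0}\{u_1(c)-cp\},\qquad \cA=\tfrac12\epsilon^2K^2\partial_{KK}+\tfrac12\sigma^2N^2\partial_{NN}+f(N)\partial_N .
\]
The HJB equation is
\begin{equation}\label{HJB}
v_t+\cA v+Fv_K+Nu_1^*(v_K)=0,\qquad v(T,K,N)=Nu_2(K/N).
\end{equation}
A \emph{classical solution} belongs to $C^{1,2}([0,T)\times\mathbb R_+^2)\cap C([0,T]\times\mathbb R_+^2)$ and satisfies \eqref{HJB} pointwise. It has $v_K\ge0$, because $u_1^*=\infty$ on $(-\infty,0)$. In the variables $x=\ln K$, $y=\ln N$,
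\[
\cA=\tfrac12\epsilon^2(\partial_{xx}-\partial_x)+\tfrac12\sigma^2\partial_{yy}+b(y)\partial_y,\qquad b(y)=e^{-y}f(e^y)-\tfrac12\sigma^2,
\]
where $b$ is bounded and $|b'|\le2C_f$.

\subsection{Matters arising from the two scales, and the main results}
Write
\[
\tau=T-t,\qquad k=K/N,\qquad \kappa(\tau)=\tau^{1/(1-\beta)},\qquad z=z(\tau,k)=k\vee\kappa(\tau).
\]
Up to a constant, $z$ is the capital per head that can be reached in the remaining time. If $k\ge\kappa(\tau)$, production cannot change the order of the capital. If $k\ll\kappa(\tau)$, capital grows through many scales, and the utility at each of them matters. The following profile accounts for both regimes:
\begin{equation}\label{Lambda}
\Lambda(\tau,k)=\frac{u_1(z^\beta)-u_1(k^\beta)+z^\beta\big[u_1'(z/\tau)+u_2'(z)\big]}{k^\beta},\qquad 0<\tau\le T,\ k>0.
\end{equation}
It has the form of Ramsey's rule, with a bliss level determined by the horizon.

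We call a nonnegative function $g$ of capital \emph{doubling} if $g(k/2)\le Dg(k)$, with one constant $D\ge2$ for all $k>0$ and all values of any other variables. If $g$ is also nonincreasing, then
\begin{equation}\label{doub}
g(\theta k)\le D\theta^{-d}g(k)\quad(0<\theta\le1),\qquad d=\log_2D.
\end{equation}
Thus doubling says that $g$ varies no faster than a power. Bounded relative risk aversion of $u$ implies that $u'$ is doubling.

The main difficulty is the singular term $u_1^*(V_K)$. Concavity of $V$ gives the derivative of this term a sign. We can therefore compare $V_K$ with barriers for \emph{linear} operators, and we build these barriers from a smoothed Ramsey rule. Section \ref{S2} proves existence, Section \ref{S3} the pointwise estimates, and Section \ref{S4} uniqueness. Two auxiliary lemmas are proved in the appendix.

\begin{thm}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold.
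\begin{enumerate}
\item[(i)] $V$ is a classical solution of \eqref{HJB}. It is concave in $K$, $V_K>0$ for $t<T$, and
\begin{equation}\label{growth}
-CN(1+k^{-m})\le V\le C(K+N).
\end{equation}
\item[(ii)] $V_K$ is doubling on $[0,T)\times\mathbb R_+^2$ if and only if $\Lambda$ is doubling. In that case
\begin{equation}\label{law}
C^{-1}\Lambda(T-t,K/N)\le V_K(t,K,N)\le C\,\Lambda(T-t,K/N)\quad\text{on }[0,T)\times\mathbb R_+^2 .
\end{equation}
Here $C$ depends only on $A,\beta,T$, the doubling constant of $\Lambda$, and upper bounds for $C_f,\epsilon,\sigma$. The function $\Lambda$ is doubling whenever $u_1'$ and $u_2'$ are.
\item[(iii)] $V$ is the unique classical solution $v$ of \eqref{HJB} such that
\begin{gather}
\lim_{K\downarrow0}v_K(t,K,N)=\infty\quad\text{for each }t<T,\ N>0,\label{inada}\\
v\ge-\exp\big(C(1+\ln^2K+\ln^2N)\big)\quad\text{for some }C.\label{below}
\end{gather}
\end{enumerate}
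\end{thm}

\begin{cor}[Sharp power laws]\label{power}
Let Assumptions \ref{A1} and \ref{A2} hold. If $u_1'(x)\lesssim x^{-\gamma}$ and $u_2'(x)\asymp x^{-\gamma}$ with $0<\gamma<1$, and in particular under the assumptions of \cite{LSWY}, then
\begin{equation}\label{powerlaw}
V_K\asymp k^{-\beta}z^{\beta-\gamma}\asymp\Big(\frac NK\Big)^{\beta}\Big(\Big(\frac KN\Big)^{1-\beta}+T-t\Big)^{\frac{\beta-\gamma}{1-\beta}}.
\end{equation}
If $u_1'(x)\asymp u_2'(x)\asymp x^{-\gamma}$ with $\gamma\ge1$, then
\[
V_K\asymp k^{-\beta}z^{\beta-\gamma}+\begin{cases}k^{-\beta}\ln(z/k),&\gamma=1,\\ k^{-\beta\gamma}\,\mathbf 1_{\{k\le1\}},&\gamma>1.\end{cases}
\]
\end{cor}

\begin{rem}
In \eqref{powerlaw}, $V_K$ has order $k^{-\beta}$ as $k\to0$ for each $t<T$, while it has order $k^{-\gamma}$ at $t=T$. Hence, for $\beta\ne\gamma$, each bound in \eqref{old} misses by an unbounded factor. Time-dependent estimates inside the proofs of \cite[Section 5]{LSWY} do give the lower half of \eqref{powerlaw} for $\beta<\gamma$, and the upper half for $2\beta-1<\gamma<\beta$. The uniqueness class of \cite{LSWY} is contained in that of (iii). Remark \ref{sharp} shows that the hypotheses in (ii) and (iii) cannot be omitted.
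\end{rem}

\section{Classical solvability of the HJB equation}\label{S2}

We prove Theorem \ref{main}(i) and show that $V$ satisfies \eqref{inada}. As in \cite{HK}, we approximate by problems with bounded consumption rates.

\subsection{Consumption plans and a first lower bound}
Fix $(t,K,N)$ with $t<T$. Let
\[
\cE_s=e^{\epsilon(W_K(s)-W_K(t))-\epsilon^2(s-t)/2},\qquad \Theta=\sup_{t\le s\le T}\max\{\cE_s,\,1/\cE_s,\,N_s/N,\,N/N_s\}.
\]
Since $\ln\Theta\le C(1+\sup_s|W(s)-W(t)|)$, each moment of $\Theta$ is bounded uniformly in $(t,K,N)$.

Let $K^\nu$ be the capital under the consumption rate $\nu_s=c_sN_s/K_s$. The Bernoulli substitution $X=(K^\nu/\cE)^{1-\beta}$, used in \cite{HK,LSWY}, gives the linear equation
\[
X'=(1-\beta)\big(A(N_s/\cE_s)^{1-\beta}-\nu X\big).
\]
Thus every progressive $\nu\ge0$ with $\int_t^T\nu<\infty$ is admissible, and $K^\nu\le K^0$. Solving for $\nu=0$ gives
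\begin{equation}\label{K0}
K\cE_s\le K^0_s,\qquad C^{-1}\Theta^{-3}Nz(s-t,k)\le K_s^0\le C\Theta^3Nz(s-t,k).
\end{equation}

A \emph{plan} from $K$ is a pair of progressive processes $K_s>0$, $Z_s\ge0$ such that $K_t\le K$, the ratio $K_s/\cE_s$ is absolutely continuous on $[t,T]$, and
\begin{equation}\label{plan}
\cE_s\frac{d}{ds}\frac{K_s}{\cE_s}\le F(K_s,N_s)-Z_s .
\end{equation}
Its payoff is $\E[\int_t^TN_su_1(Z_s/N_s)ds+N_Tu_2(K_T/N_T)]$. Every admissible control gives a plan. Conversely, given a plan, put $\nu_s=Z_s/K_s$. Since $F/K$ is nonincreasing in $K$, the function $\ln(K^\nu_s/K_s)$ has nonnegative derivative wherever it is negative. Hence $K_s\le K_s^\nu\le K_s^0$, and $\nu$ earns at least the payoff of the plan.

It follows that $V$ is the supremum of the payoffs of plans. Convex combinations of plans are plans, so $V$ is concave and nondecreasing in $K$. Taking expectations in $dK_s\le(F(K^0_s,N_s)-Z_s)ds+\epsilon K_sdW_K$ gives the budget inequality
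\begin{equation}\label{budget}
\E\Big[K_{t+r}+\int_t^{t+r}Z_s\,ds\Big]\le\E K^0_{t+r}\le CNz(r,k),\qquad 0<r\le\tau .
\end{equation}

Let $V_n$ be the value when $F$ is replaced by $F_n=F\wedge nK$ and plans must satisfy $1/n\le Z_s/K_s\le n$. The same arguments show that $V_n$ is concave and nondecreasing in $K$, and equals the supremum over rates $\nu\in[1/n,n]$. Clearly $V_n\le V_{n+1}\le V$. The \emph{safe plan}
\[
K_s=Z_s=Ke^{-(s-t)}\cE_s
\]
is allowed in all these problems. Its payoff $J_0$ satisfies $J_0\ge-CN(1+k^{-m})$. Together with \eqref{budget} and $u_i(x)\le C(1+x)$, this proves \eqref{growth} for $V$ and all $V_n$.

\begin{lem}[Value of additional capital]\label{gain}
There is $C\ge1$, independent of the utilities, such that for $0<r\le\tau$,
\[
\frac{V(t,2K,N)-V(t,K,N)}K\ge\frac1C\Big(\frac{z(r,k)}k\Big)^{\beta/2}u_1'\Big(\frac{Cz(r,k)}r\Big)+\frac1Cu_2'\big(Cz(\tau,k)\big).
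\]
For $n\ge2T+1/\tau$, the corresponding quotient for $V_n$ is at least $C^{-1}u_1'(Cz/\tau)$.
\end{lem}

\begin{proof}
Put $\Xi_s=K\cE_s\big(K_s^0/(K\cE_s)\big)^{\beta/2}$ and $a_s=1-\frac{(s-t)\wedge r}{2r}$. Then $\Xi\le K^0$ and
\[
\cE_s\frac d{ds}\frac{\Xi_s}{\cE_s}=\frac\beta2\,\frac{F(K^0_s,N_s)}{K^0_s}\,\Xi_s\le F_K(2K_s^0,N_s)\,\Xi_s .
\]
Take a plan $(K_s,Z_s)$ from $K$ with finite payoff. Since $F$ is concave and $K_s+a_s\Xi_s\le2K^0_s$, the pair
\[
\tilde K_s=K_s+a_s\Xi_s,\qquad\tilde Z_s=Z_s-a_s'\Xi_s
\]
is a plan from $2K$. Let $S$ be uniform on $[t+r/2,t+r]$ and independent of $W$. By concavity of $u_1$ and $u_2$, the gain in payoff is at least
\[
\tfrac14\E\big[\Xi_Su_1'(\tilde Z_S/N_S)\big]+\tfrac12\E\big[\Xi_Tu_2'(\tilde K_T/N_T)\big].
\]
By \eqref{budget} and Markov's inequality, with probability at least $1/2$ we have
\[
\Theta\le C,\qquad\tilde Z_S\le CNz(r,k)/r,\qquad\tilde K_T\le CNz(\tau,k).
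\]
On this event \eqref{K0} gives $\Xi_S\ge C^{-1}K(z(r,k)/k)^{\beta/2}$ and $\Xi_T\ge C^{-1}K$. This proves the first claim.

For $V_n$, use $\Xi_s=K\cE_s$ and $r=\tau$. The added pair has rate $-a_s'/a_s\in[\frac1{2\tau},\frac1\tau]\subset[\frac1n,n]$, so the new plan is allowed.
\end{proof}

By concavity, these are also lower bounds for $V_K$ and $\partial_KV_n$ at $(t,K,N)$.

\subsection{Passage to the limit and verification}
The next lemma is standard, and its proof is in Appendix \ref{app}.

\begin{lem}[Truncated problems]\label{trunc}
$V_n$ is a classical solution, with terminal value $Nu_2(k)$, of
\begin{equation}\label{HJBn}
\partial_tV_n+\cA V_n=-F_n\partial_KV_n-N\max_{k/n\le c\le nk}\{u_1(c)-c\,\partial_KV_n\}.
\end{equation}
\end{lem}

\begin{lem}[Minimality]\label{minimal}
Every classical solution $v$ of \eqref{HJB} that satisfies \eqref{below} obeys $v\ge V$.
\end{lem}

\begin{proof}
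Consider a plan that dominates a positive multiple of the safe plan. By It\^o's formula, \eqref{HJB} and $v_K\ge0$, the process
\[
M_s=v(s,K_s,N_s)+\int_t^sN_ru_1(Z_r/N_r)\,dr
\]
is a local supermartingale on $[t,T)$. It is continuous on $[t,T]$.

For the safe plan, \eqref{below} bounds $v^-$ on $[t,t+\delta]$ by $\exp(C'+C''\sup_{t\le s\le t+\delta}|W(s)-W(t)|^2)$, where $C''$ does not depend on the starting point. This is integrable for a fixed small $\delta$. Fatou's lemma, the Markov property and backward induction over intervals of length $\delta$ give $v\ge J_0\ge-CN(1+k^{-m})$.

Now take any plan, with payoff $J$, and mix it with the safe plan using weights $1-\eta$ and $\eta$. Along the mixture, $M$ is bounded below by a constant times a power of $\Theta$, so it is a supermartingale. Hence $v\ge(1-\eta)J+\eta J_0$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
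Fix a compact subset of $[0,T)\times\mathbb R_+^2$. By concavity, \eqref{growth} and Lemma \ref{gain}, $\partial_KV_n$ lies there between two positive constants for all large $n$. So the right side of \eqref{HJBn} is locally bounded, uniformly in $n$.

Let $v=\lim V_n$. Interior $W^{2,1}_q$ estimates \cite{Lieberman} show that $V_n\to v$ and $\nabla V_n\to\nabla v$ locally uniformly, that $\nabla v$ is locally H\"older continuous, and that $v_K>0$. By Dini's theorem, the right side of \eqref{HJBn} tends to $-Fv_K-Nu_1^*(v_K)$. This limit is locally H\"older continuous, because $u_1^*$ is finite and convex on $(0,\infty)$. By Schauder theory, $v$ is $C^{1,2}$ and solves the equation.

For $\eta>0$ we have $u_1(c)\le\eta c+C_\eta$. Hence \eqref{budget} gives
\[
V_1\le v\le V\le C\eta Nz+C_\eta' N\tau+\E\big[N_Tu_2(K^0_T/N_T)\big].
\]
As $\tau\to0$, both $V_1$ and the last expectation tend to $Nu_2(k)$ locally uniformly. So $v$ attains the terminal value continuously. Since $v$ satisfies \eqref{growth}, Lemma \ref{minimal} gives $v=V$.
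\end{proof}

Lemma \ref{gain} with $r=\tau$ and $k\to0$ shows that $V$ satisfies \eqref{inada}.

\section{Sharp pointwise estimates for the marginal value}\label{S3}

We regard $\lambda=V_K$ as a function of $(\tau,K,N)$. The main results of this section are the following.

\begin{prop}[Upper bound]\label{upper}
Let $(\bar u_1,u_2)$ satisfy Assumption \ref{A2}, with $\bar u_1'\ge u_1'$, and let $\bar\Lambda$ be the profile \eqref{Lambda} of this pair. If $\bar\Lambda$ is doubling, then $\lambda\le C\bar\Lambda$.
\end{prop}

\begin{prop}[Lower bound]\label{lower}
If $\Lambda$ is doubling, then $\lambda\ge C^{-1}\Lambda$.
\end{prop}

\begin{prop}[Necessity]\label{nec}
If $\lambda$ is doubling, then so is $\Lambda$.
\end{prop}

Unless stated otherwise, constants in this section depend only on $A,\beta,T$, the doubling constant $D$ at hand, and upper bounds for $C_f,\epsilon,\sigma$. We set
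\[
q=2+d/\beta,\qquad\chi=\chi(\tau,k)=k^\beta\vee(k/\tau).
\]
Note that $\chi(\tau,\theta k)\le\theta^\beta\chi(\tau,k)$ for $\theta\le1$. The following elementary facts are proved in Appendix \ref{app}.

\begin{lem}[Properties of the profile]\label{elem}
The function $\Lambda$ is positive and nonincreasing in $k$, and $\Lambda(0+,k)=u_2'(k)$. Let $0<\theta\le1$.
\begin{enumerate}
\item[(a)] $u_1'(2\chi)\le\Lambda(\tau,k)$ and $u_1'(\theta\chi)\le\Lambda(\tau,(\theta/2)^{1/\beta}k)$.
\item[(b)] If $u_2'$ is doubling, then $\Lambda(\tau,k/2)\le C[\Lambda(\tau,k)+u_1'(\chi/2)]$. If $u_1'$ is doubling too, then so is $\Lambda$.
\item[(c)] The profile $\Lambda_\theta$ of the pair $(\theta^{-1}u_1(\theta\,\cdot),u_2)$ satisfies $\Lambda_\theta\le3\theta^{-1}[\Lambda+u_1'(\theta\chi)]$.
\end{enumerate}
\end{lem}

Theorem \ref{main}(ii) follows from the three propositions and Lemma \ref{elem}(b), since a function comparable to a doubling function is doubling.

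\subsection{A linear comparison principle}
Let $j(p)=\inf\{c>0:u_1'(c)\le p\}$ for $p>0$. This function is finite and nonincreasing, $j(\infty)=0$, and $(u_1^*)'=-j$ outside a countable set.

In logarithmic variables the coefficients of $\cA$ do not depend on $x$, and $FV_K+Nu_1^*(V_K)$ is locally Lipschitz in $x$. Interior estimates for difference quotients in $x$ therefore give $\lambda\in W^{2,1}_{2,\rm loc}$. For a function $c=c(k)$ define
\begin{align*}
\cB&=\cA+\epsilon^2K\partial_K,\qquad \cL_c=\partial_\tau-(F-Nc)\partial_K-F_K-\cB,\\
\cT_c\ell&=\ell_\tau-(Ak^\beta-c)\ell_k-A\beta k^{\beta-1}\ell .
\end{align*}
Then $\cL_c=\cT_c-\cB$ on functions $\ell(\tau,k)$. Differentiating \eqref{HJB} in $K$ gives
\begin{equation}\label{sign}
\cL_c\lambda=N\big(c-j(\lambda)\big)\lambda_K\quad\text{a.e.},\qquad\text{where }\lambda_K\le0 .
\end{equation}
The kinks of $u_1^*$ cause no difficulty, since $\lambda_K=0$ a.e.\ on each level set of $\lambda$.

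Fix $\tau_0\in(0,T]$ and put $\kappa_0=\kappa(\tau_0)$. A positive $\ell\in C^{1,2}([0,\tau_0]\times(0,\infty))$ is \emph{tame}, with constant $E$, if $|k\ell_k|+|k^2\ell_{kk}|\le E\ell$. Sums, products and powers of tame functions are tame, and positive multiples have the same constant. A tame function satisfies $|\cB\ell|\le\mu\ell$, where $\mu$ depends only on $E$ and upper bounds for $C_f,\epsilon,\sigma$.

\begin{lem}[Comparison]\label{comp}
Let $\ell$ be tame. Let $c$ be continuous, with $0\le c(k)\le(1-\alpha)Ak^\beta+Lk$ for some $\alpha\in(0,1]$ and $L\ge0$.
\begin{enumerate}
\item[(a)] If $\cT_c\ell\ge0$, $j(\ell)\le c$ and $\ell(0,\cdot)\ge u_2'$, then $\lambda\le e^{\mu\tau}\ell$ for $0<\tau\le\tau_0$.
\item[(b)] Let $\Omega=\{0<\tau\le\tau_0,\ k\le\kappa(\tau)\}$. Suppose that $\cT_c\ell\le0$ and $j(\ell)\ge c$ in $\Omega$, and that $\ell\le\lambda$ where $k=\kappa(\tau)$. Then $\lambda\ge e^{-\mu\tau}\ell$ in $\Omega$.
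\end{enumerate}
\end{lem}

\begin{proof}
The auxiliary constants in this proof need not be uniform. Concavity and \eqref{growth} give $\lambda\le C(1+k^{-m-1})$, and tameness gives $\ell\le C(k^E+k^{-E})$. Choose $n>\max\{m+1,E,1/\alpha\}$. Then
\[
\big[(Ak^\beta-c)\partial_k+A\beta k^{\beta-1}\big](k^n+k^{-n})\le A(n+1)k^{n+\beta-1}+nLk^{-n}\le C(k^n+k^{-n}).
\]
So $\Pi=e^{\mu'\tau}(k^n+k^{-n})(N+N^{-1})$ satisfies $\cL_c\Pi\ge0$ for large $\mu'$.

(a) Let $w=\lambda-e^{\mu\tau}\ell-\eta\Pi$ with $\eta>0$. It is negative outside a compact set of $(K,N)$. It is also negative for small $\tau$. Indeed, $V$ is concave and converges locally uniformly to $Nu_2(k)$, so the upper limit of $\lambda$ at a point with $\tau=0$ is at most $u_2'(k-)\le\ell(0,k)$.

On $\{w>0\}$ we have $j(\lambda)\le j(\ell)\le c$, hence $\cL_cw\le0$ by \eqref{sign}. Multiply by the compactly supported function $w^+$ and integrate by parts. This gives $\frac d{d\tau}\|w^+\|_{L^2}^2\le C\|w^+\|_{L^2}^2$, so $w^+=0$. Let $\eta\to0$.

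(b) Apply the same argument to $w=e^{-\mu\tau}\ell-\lambda-\eta\Pi$ in $\Omega$. The support of $w^+$ is compact and avoids $\{k=\kappa(\tau)\}$ and $\{\tau=0\}$. On $\{w>0\}$ we have $j(\lambda)\ge j(\ell)\ge c$, so again $\cL_cw\le0$.
\end{proof}

\subsection{A smoothed Ramsey rule}
Put $\xi_0=\kappa_0^\beta=\kappa_0/\tau_0$ and
\[
\Lambda_0=\Lambda(\tau_0,\kappa_0)=u_1'(\xi_0)+u_2'(\kappa_0),\qquad P(\xi)=\xi_0\Lambda_0+\int_{\xi\wedge\xi_0}^{\xi_0}u_1'(c)\,dc .
\]
Thus $\Lambda(\tau_0,k)=P(k^\beta)/k^\beta$ for $k\le\kappa_0$.

\begin{lem}[Stationary barrier]\label{stat}
Suppose that $\Lambda$ is doubling. There are $\alpha\in(0,1)$, a tame function $\ell_0(k)$ and a continuous function $c(k)$ such that, for all $k>0$,
\[
\cT_c\ell_0=0,\qquad\ell_0\asymp\frac{P(k^\beta)}{k^\beta},\qquad c\le(1-\alpha)Ak^\beta,\qquad j(2\ell_0)\wedge\xi_0\le c\le j(\ell_0).
\]
All constants, including $\alpha$, depend only on $A,\beta,D$.
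\end{lem}

\begin{proof}
Doubling of $\Lambda$ gives $P(\xi/2)\le CP(\xi)$ for $\xi\le\xi_0$. This extends to all $\xi$, because $P$ is nonincreasing and constant beyond $\xi_0$. Define
\[
R_0(p)=\inf_{\xi>0}\{p\xi+P(\xi)\}=\xi_0\Lambda_0+\int_0^{\xi_0}(u_1'(c)\wedge p)\,dc=\xi_0\Lambda_0+\int_0^p(j(r)\wedge\xi_0)\,dr .
\]
Fix a probability density $\rho\in C_c^\infty(1,2)$ and let $R(p)=\int R_0(rp)\rho(r)\,dr/r$. Then $R$ is smooth, positive, concave and nondecreasing, and
\begin{equation}\label{R}
R_0/2\le R\le R_0,\qquad j(2p)\wedge\xi_0\le R'(p)\le j(p),\qquad|p^2R''(p)|\le CR(p).
\end{equation}
The first pair of inequalities follows from $R_0(p)\le R_0(rp)\le rR_0(p)$. For the last one, write $R(p)=\int R_0(r)\rho(r/p)\,dr/r$ and differentiate $\rho$.

The quotient $R(p)/p$ decreases strictly from $\infty$ to $0$. So we can define a decreasing function $\psi$ by
\begin{equation}\label{psi}
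\xi\,\psi(\xi)=R(\psi(\xi)).
\end{equation}
The infimum formula gives $\xi\psi\le\xi\psi/2+P(\xi/2)$. It also gives $2\xi\psi\ge R_0(\psi)\ge\min\{3\xi\psi,P(3\xi)\}$. Hence
\[
\tfrac12P(3\xi)\le\xi\psi(\xi)\le2P(\xi/2).
\]
Therefore $\psi\asymp P(\xi)/\xi$, and $\psi(2\xi)\ge\alpha\psi(\xi)$ for some $\alpha\in(0,1)$.

Let $p=\psi(\xi)$ and $p_1=\psi(2\xi)$. Concavity of $R$ yields
\[
R'(p)\le\frac{R(p)-R(p_1)}{p-p_1}=\xi\Big(1-\frac{p_1}{p-p_1}\Big)\le(1-\alpha)\xi .
\]
Differentiating \eqref{psi} gives $(R'-\xi)\psi'=\psi$ and $(R'-\xi)\psi''=2\psi'-R''\psi'^2$. By \eqref{R} and $\xi-R'\ge\alpha\xi$, the function $\psi$ is tame.

Set $\ell_0(k)=\psi(Ak^\beta)$ and $c=R'(\ell_0)$. Differentiating $Ak^\beta\ell_0=R(\ell_0)$ gives $\cT_c\ell_0=0$. The other claims have been proved above.
\end{proof}

We introduce time dependence through the tame functions
\[
\zeta_a(\tau,k)=\kappa_0^{-1}\big(k^{1-\beta}+a(1-\beta)A\tau\big)^{1/(1-\beta)},\qquad a\in\{\alpha,1\}.
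\]
For any $\varphi$ we have $\cT_c(\varphi\ell_0)=\ell_0[\varphi_\tau-(Ak^\beta-c)\varphi_k]$. For $\varphi=\zeta_a$ the bracket has the sign of $c-(1-a)Ak^\beta$. Consequently
\begin{equation}\label{zeta}
\cT_c(\zeta_1^q\ell_0)\ge0,\qquad\cT_c(\zeta_\alpha^{-q}\ell_0)\ge0,\qquad\cT_c(\zeta_\alpha^q\ell_0)\le0 .
\end{equation}

\subsection{Upper bound}
\begin{proof}[Proof of Proposition \ref{upper}]
The running utility enters the hypotheses of Lemma \ref{comp}(a) only through $j(\ell)\le c$. Replacing $u_1$ by $\bar u_1$ increases $j$. We may therefore construct the barriers from $\bar u_1$, and we drop the bars. It suffices to prove the bound at $\tau=\tau_0$, with a constant independent of $\tau_0$.

Letting $\tau\to0$ shows that $u_2'$ is doubling. For $k_0\ge\kappa_0$ we have
\begin{equation}\label{env}
u_1'(k/\tau_0)+u_2'(k)\le C_*\Lambda(\tau_0,k_0)\big(1+(k_0/k)^q\big)\qquad\text{for all }k>0 .
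\end{equation}
For $k\ge k_0$ this follows from monotonicity. For $k<k_0$, use Lemma \ref{elem}(a) at $(\tau_0,k_0)$ with $\theta=k/k_0$, and then \eqref{doub}.

\emph{Case 1: a point $k_0\ge\kappa_0$.} Take $c=k/\tau_0$ and
\[
\ell=C_*\Lambda(\tau_0,k_0)\,e^{(q+A)\tau/\tau_0}\big(1+(k_0/k)^q\big).
\]
By \eqref{env}, $j(\ell)\le c$ and $\ell(0,\cdot)\ge u_2'$. The derivative
\[
\partial_k\big[k^\beta(1+(k_0/k)^q)\big]=k^{\beta-1}\big[\beta-(q-\beta)(k_0/k)^q\big]
\]
is negative for $k\le k_0$, and is at most $k_0^{\beta-1}\le1/\tau_0$ for $k\ge k_0$. Also $c\ell_k\ge-q\ell/\tau_0$. Hence $\cT_c\ell\ge0$. Lemma \ref{comp}(a) gives $\lambda\le C\Lambda(\tau_0,k_0)$ at $(\tau,k)=(\tau_0,k_0)$.

\emph{Case 2: $k\le\kappa_0$.} Take $c$ and $\ell_0$ from Lemma \ref{stat}, and let
\[
\ell=M(\zeta_\alpha^{-q}+\zeta_1^q)\,\ell_0 .
\]
By \eqref{zeta}, $\cT_c\ell\ge0$. For all $k>0$ we have $\ell_0\ge C^{-1}\Lambda_0(\kappa_0/k)^\beta$ and $\zeta_\alpha^{-q}+\zeta_1^q\ge1\vee(k/\kappa_0)^q$. Moreover $\zeta_\alpha(0,k)=k/\kappa_0$. So a sufficiently large constant $M$ ensures
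\[
\ell\ge2\ell_0,\qquad\ell\ge\Lambda_0\ge u_1'(\xi_0),\qquad\ell(0,k)\ge C_*\Lambda_0\big(1+(\kappa_0/k)^q\big)\ge u_2'(k).
\]
In particular $j(\ell)\le j(2\ell_0)\wedge\xi_0\le c$, and Lemma \ref{comp}(a) applies. At $\tau=\tau_0$ and $k\le\kappa_0$ we have $\zeta_\alpha\asymp\zeta_1\asymp1$ and $\ell_0\asymp\Lambda(\tau_0,k)$. Hence $\lambda\le C\Lambda$ there.
\end{proof}

\subsection{Lower bound}
\begin{proof}[Proof of Proposition \ref{lower}]
For $k\ge\kappa(\tau)$, Lemma \ref{gain} with $r=\tau$ and doubling give
\begin{equation}\label{outer}
\lambda\gtrsim\Lambda(\tau,Ck)\gtrsim\Lambda(\tau,k).
\end{equation}

For the remaining region, fix $\tau_0$, take $c$ and $\ell_0$ from Lemma \ref{stat}, and let $\ell=\delta\zeta_\alpha^q\ell_0$. By \eqref{zeta}, $\cT_c\ell\le0$. In $\Omega$ we have $\zeta_\alpha\le C\kappa(\tau)/\kappa_0\le C$. So for small $\delta$ we have $\ell\le\ell_0$, and hence $j(\ell)\ge c$. Where $k=\kappa(\tau)$, \eqref{doub} and monotonicity give
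\[
\ell\le C\delta(k/\kappa_0)^q\Lambda(\tau_0,k)\le C\delta\Lambda_0\le C\delta\big[u_1'(k^\beta)+u_2'(k)\big]=C\delta\Lambda(\tau,k).
\]
By \eqref{outer}, this is at most $\lambda$ for a small constant $\delta$. Lemma \ref{comp}(b) at $\tau=\tau_0$ now gives $\lambda\gtrsim\ell_0\gtrsim\Lambda(\tau_0,k)$ for $k\le\kappa_0$.
\end{proof}

\subsection{Necessity of the doubling condition, and the power laws}
\begin{proof}[Proof of Proposition \ref{nec}]
Fix $N=1$ and suppress $\tau$ in the notation. As $\tau\to0$, $\lambda\to u_2'$ wherever $u_2$ is differentiable. By right continuity, $u_2'$ is doubling.

Lemma \ref{gain} with $r=\tau\wedge k^{1-\beta}$ gives $u_1'(C_0\chi)\le C_0\lambda(k)$. Apply this at $(\theta/C_0)^{1/\beta}k$ and use \eqref{doub} for $\lambda$. We obtain
\begin{equation}\label{u1lam}
u_1'(\theta\chi)\le C\theta^{-d/\beta}\lambda(k)=C\theta^{2-q}\lambda(k),\qquad0<\theta\le1 .
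\end{equation}
Since $\chi$ takes every positive value, the following integral is finite:
\[
\bar u_1'(c):=q\int_0^1\theta^{q-1}u_1'(\theta c)\,d\theta=qc^{-q}\int_0^cr^{q-1}u_1'(r)\,dr .
\]
This function is nonincreasing, dominates $u_1'$, and vanishes at infinity. It is doubling, because $c^q\bar u_1'(c)$ is nondecreasing. So its primitive satisfies Assumption \ref{A2}. By Lemma \ref{elem}(b), the profile $\bar\Lambda=q\int_0^1\theta^{q-1}\Lambda_\theta\,d\theta$ is doubling.

Proposition \ref{upper}, Lemma \ref{elem}(c) and \eqref{u1lam} give, for any $\theta_0\in(0,1)$,
\[
\lambda\le C\bar\Lambda\le C\Lambda+C\int_0^1\theta^{q-2}u_1'(\theta\chi)\,d\theta\le C\Lambda+Cu_1'(\theta_0\chi)+C\theta_0\lambda .
\]
Choose $\theta_0$ so that the last term is at most $\lambda/2$. By Lemma \ref{elem}(a), $\lambda(k)\le C\Lambda(\theta_1k)$ with $\theta_1=(\theta_0/2)^{1/\beta}$. Since $\lambda(\theta_1k)\le C\lambda(k)$, it follows that $\lambda\le C\Lambda$ everywhere. Finally, Lemma \ref{elem}(b) and \eqref{u1lam} give
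\[
\Lambda(k/2)\le C[\Lambda(k)+\lambda(k)]\le C\Lambda(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
In each case $z^\beta[u_1'(z/\tau)+u_2'(z)]\asymp z^{\beta-\gamma}$. The remaining term $I=\int_{k^\beta}^{z^\beta}u_1'$ in \eqref{Lambda} vanishes unless $z\le\kappa(T)$. For bounded $z$ we have $z^{\beta(1-\gamma)}\lesssim z^{\beta-\gamma}$.

If $\gamma<1$, then $I\lesssim z^{\beta(1-\gamma)}$. So $\Lambda\asymp k^{-\beta}z^{\beta-\gamma}$, which is doubling. If $\gamma\ge1$, then $\Lambda$ is doubling by Lemma \ref{elem}(b). In that case $I\asymp\ln(z/k)$ for $\gamma=1$, and $I\asymp k^{\beta(1-\gamma)}-z^{\beta(1-\gamma)}$ for $\gamma>1$. Now apply \eqref{law}.
\end{proof}

\section{Uniqueness of the classical solution without an upper bound}\label{S4}

We prove Theorem \ref{main}(iii). As in Widder's theorem for the heat equation \cite{Widder}, a bound from below forces an averaged bound from above. At $K=0$ we shift one solution into the domain, following an idea of Soner \cite{Soner}.

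Let $v$ satisfy \eqref{HJB}, \eqref{inada} and \eqref{below}. By Lemma \ref{minimal}, $v\ge V$. Fix $t_1\in(0,T)$. By continuity, it suffices to prove $v\le V$ on $[t_1,T]$ for each such $t_1$. Constants may now depend on $v$ and $t_1$, but not on the integer $n$ below. We write $\cM=\partial_t+\cA+F\partial_K$.

\subsection{An averaged growth estimate}
On $\{x\ge y\}$ we have $v\ge V\ge-CN$. Taking $c=Ak^\beta$ in the definition of $u_1^*$ gives $v_t+\cA v\le-Nu_1(A)$ there. So for large $C_1$ the function $\hat v=v+C_1e^{(C_f+1)(T-t)}N$ satisfies
\[
\hat v\ge0,\qquad\hat v_t+\cA\hat v\le0\qquad\text{on }\{x\ge y\}.
\]
Let $\phi(r)$ be the multiple of $(1-r^2)_+^4$ with integral one. Differentiation and Young's inequality give
\begin{equation}\label{bump}
a\phi''+B\phi'\ge-(8a+B^2/a)\phi\qquad(a>0,\ B\in\mathbb R).
\end{equation}

\begin{lem}\label{average}
For $t_1\le s<T$ and $x_0\ge y_0+2$,
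\[
\iint\hat v(s,x,y)\,\phi(x-x_0)\phi(y-y_0)\,dx\,dy\le e^{C(1+x_0^2+y_0^2)} .
\]
\end{lem}

\begin{proof}
Let $(x(r),y(r))$ move with constant velocity $\mathbf w$ from $(2,0)$ at time $0$ to $(x_0,y_0)$ at time $s$. Then $\Psi=\phi(x-x(r))\phi(y-y(r))$ is supported in $\{x\ge y\}$. Let $\cA^*$ be the formal adjoint of $\cA$. By \eqref{bump} and the bounds on $b$ and $b'$,
\[
\frac d{dr}\iint\hat v\Psi\le\iint\hat v\,(\Psi_r-\cA^*\Psi)\le C(1+|\mathbf w|^2)\iint\hat v\Psi .
\]
Since $|\mathbf w|\le(2+|x_0|+|y_0|)/t_1$, Gr\"onwall's inequality gives the claim.
\end{proof}

For $n\ge2$ and $|y|\le n+1$ define
\[
g(t,y)=e^{n^2}+\int\hat v(t,x,y)\,\phi(x-2n-1)\,dx .
\]
Monotonicity of $v$ in $K$, inequality \eqref{bump}, and Lemma \ref{average} summed over integers $|y_0|\le n+1$ give, respectively,
\begin{equation}\label{g}
v+e^{n^2}\le g\ \text{ for }x\le2n,\qquad\cM g\le C_2g,\qquad\int_{t_1}^T\!\int_{-n-1}^{n+1}g\,dy\,dt\le e^{C_3n^2}.
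\end{equation}
Choose $Y\in[n,n+1]$ such that $\int_{t_1}^T[g(t,Y)+g(t,-Y)]\,dt\le e^{C_3n^2}$.

\subsection{Barriers and the maximum principle}
Suppose that $v=V$ at a time $T'\in(t_1,T]$. We show that $v\le V$ on $[t_2,T']$, where $t_2=t_1\vee(T'-\delta)$ and $\delta>0$ does not depend on $T'$. Finitely many such steps complete the proof.

\emph{Step 1: a barrier.} We work in the box $K\le e^{2n}$, $|y|\le Y$. Let $\omega=(C_3+2)n$ and
\[
Q(t,K)=e^{C_4\omega^2(T'-t)}\big((K+e^{n+1})e^{-2n}\big)^\omega .
\]
In the box $F\le A(K+e^{n+1})$. Hence $\cM Q\le-C_2Q$ for a suitable $C_4$, and so $\cM(Qg)\le0$. Also $Q\ge1$ at $K=e^{2n}$.

Let $S(y)=\sigma^{-2}\int_0^yb$, and let $\Gamma(r,a)=a\,e^{-a^2/(2\sigma^2r)}/(\sigma\sqrt{2\pi r^3})$ be the Brownian first-passage density. Put
\[
h(t,y)=e^{C_f(T'-t)}\sum_\pm e^{S(\pm Y)-S(y)}\int_t^{T'}g(s,\pm Y)\,\Gamma(s-t,Y\mp y)\,ds .
\]
Each integral is annihilated by $\partial_t+\frac12\sigma^2\partial_{yy}$ and tends to $g(t,\pm Y)$ as $y\to\pm Y$, for $t<T'$. For a function $\varphi(y)$,
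\[
e^S\cA(e^{-S}\varphi)=\tfrac12\sigma^2\varphi''-\tfrac12\big(b'+b^2/\sigma^2\big)\varphi .
\]
Hence $\cM h\le0$, and $h\ge g$ at $y=\pm Y$ for $t<T'$. The function $w_n=Qg+h$ therefore satisfies $w_n\ge0$, $\partial_Kw_n\ge0$ and $\cM w_n\le0$. On the faces $K=e^{2n}$ and $y=\pm Y$ we have $w_n\ge g$.

Choose $\delta$ with $C_4(C_3+2)^2\delta\le1$ and $16\sigma^2(C_3+1)\delta\le1$. We have $\Gamma(r,a)\le Ce^{-a^2/(4\sigma^2r)}$ for $a\ge1$. So for $K\le e^n$, $|y|\le n/2$ and $t_2\le t<T'$,
\[
Q\le e^{n^2-(C_3+2)n(n-2)},\qquad h\le Ce^{Cn+C_3n^2-(C_3+1)n^2}.
\]
By \eqref{g}, $w_n\to0$ in $L^1$ on compact subsets of $[t_2,T']\times\mathbb R_+^2$.

\emph{Step 2: comparison.} Fix $\eta>0$ and let $\pi(t,\Delta)=\eta e^{C_5(T-t)}(\Delta+\Delta^{-m-1})$ for $\Delta>0$. Choose $C_5$ so that $\pi_t+\frac12\epsilon^2\Delta^2\pi_{\Delta\Delta}<0$. On the box, for $t_2\le t<T'$, consider
\[
\Phi(t,K,N,\Delta)=v(t,K,N)-V(t,K+\Delta,N)-w_n(t,K,N)-\pi(t,\Delta).
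\]
By \eqref{growth} and Young's inequality, for $n$ large in terms of $\eta$,
\begin{equation}\label{pen}
-V(t,K+\Delta,N)-\pi\le CN\big(1+(N/\Delta)^m\big)-\eta(\Delta+\Delta^{-m-1})\le e^{n^2}.
\end{equation}
We claim that $\Phi\le0$ for such $n$. Suppose that $\sup\Phi>0$.

Extend $v$ by $v(t,0,N)=\inf_Kv(t,K,N)\ge-\infty$. Since $v$ is nondecreasing in $K$, the extension is upper semicontinuous, and it is bounded above on the box. By \eqref{pen}, a maximizing sequence keeps $\Delta$ in a compact subset of $(0,\infty)$. It also stays away from $t=T'$, where $v(T',K,N)\le V(T',K+\Delta,N)$. So the maximum is attained at some $t<T'$.

By \eqref{g} and \eqref{pen}, $\Phi\le0$ on the faces $K=e^{2n}$ and $y=\pm Y$. The maximum is not at $K=0$ either. There $v$ would be finite and, by \eqref{inada}, would have right derivative $+\infty$ in $K$, while the other terms of $\Phi$ are $C^1$ in $K$.

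Thus the maximum is interior in $(K,N,\Delta)$, and $\Phi_t\le0$ there. Hence $\mathcal G\Phi\le0$ at this point, where
\[
\mathcal G=\cM+\epsilon^2K\Delta\,\partial_{K\Delta}+\tfrac12\epsilon^2\Delta^2\partial_{\Delta\Delta}
\]
has a nonnegative definite second-order part. On the other hand, evaluate $V_K$ at $(t,K+\Delta,N)$ and use \eqref{HJB} for both $v$ and $V$. This gives
\[
\mathcal G\Phi>N\big[u_1^*(V_K)-u_1^*(v_K)\big]+\big[F(K+\Delta,N)-F(K,N)\big]V_K\ge0,
\]
because $v_K=V_K+\partial_Kw_n\ge V_K>0$ and $u_1^*$ is nonincreasing. This contradiction proves $\Phi\le0$.

Let $n\to\infty$. By Step 1 and continuity, $v(t,K,N)\le V(t,K+\Delta,N)+\pi(t,\Delta)$. Letting $\eta\to0$ and then $\Delta\to0$ gives $v\le V$ on $[t_2,T']$. This proves Theorem \ref{main}(iii). \qed

\begin{rem}[The hypotheses are needed]\label{sharp}
(a) If $u_1(c)=-1/c$ and $u_2=0$, then $v\equiv0$ solves \eqref{HJB}, while $V_K>0$. So \eqref{inada} cannot be dropped.

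(b) Let $f(N)=\sigma^2N/2$, so that $b=0$. For each $\eta>0$, Tychonoff's construction \cite{Tychonoff} gives a nonzero solution of $h_t+\frac12\sigma^2h_{yy}=0$ with $h(T,\cdot)=0$ and $|h|\le\exp(C(1+|y|^{2+\eta}))$. Then $V+h(t,\ln N)$ satisfies \eqref{HJB} and \eqref{inada}. So the exponent $2$ in \eqref{below} is optimal.

(c) The estimate \eqref{law} can fail without doubling. Let $u_1(x)=u_2(x)=-e^{-x}$. Then $V(0,\infty,1)=0$, so \eqref{law} would give $|V(0,K,1)|\le Ce^{-K/C}$ for large $K$. Consider the event that $|W_N(s)|\le1$ and $|W_K(s)+s\ln K/(\epsilon T)|\le1$ on $[0,T]$. By the Cameron--Martin formula its probability is at least $e^{-C\ln^2K}$. On it, $K_T^0\le C$ and $N_T\ge1/C$. Hence $|V(0,K,1)|\ge e^{-C\ln^2K}$, a contradiction.
\end{rem}

\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{trunc}]
In logarithmic variables, \eqref{HJBn} reads $w_t+\frac12\epsilon^2w_{xx}+\frac12\sigma^2w_{yy}+H(x,y,\nabla w)=0$, where
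\[
H(x,y,p)=\big(F_n/K-\tfrac12\epsilon^2\big)p_1+b(y)p_2+\max_{1/n\le\nu\le n}\{e^yu_1(\nu e^{x-y})-\nu p_1\}.
\]
The function $H$ is locally Lipschitz, and globally Lipschitz in $p$. Let $\|\varphi\|=\sup|\varphi|e^{-M(|x|+|y|)}$. For large $M$, this norm is finite for $H(\cdot,0)$, for the terminal datum $w_T$, and for $\nabla w_T$. The last fact uses $ru_2'(r)\le2(u_2(r)-u_2(r/2))$.

The semigroup $G_r$ of $\frac12\epsilon^2\partial_{xx}+\frac12\sigma^2\partial_{yy}$ satisfies $\|G_r\varphi\|+\sqrt r\,\|\nabla G_r\varphi\|\le C\|\varphi\|$ for $r\le T$. So Picard iteration solves
\[
w(t)=G_{T-t}w_T+\int_t^TG_{s-t}H(\cdot,\nabla w(s))\,ds
\]
with $\sup_t(\|w\|+\|\nabla w\|)<\infty$. The solution is continuous up to $T$. It is classical by interior $W^{2,1}_q$ and Schauder estimates.

By It\^o's formula and these growth bounds, $w$ dominates the payoff of every rate $\nu\in[1/n,n]$. Equality holds for the feedback given by a Borel maximizer in $H$. The corresponding equation for $(\ln K_s,\ln N_s)$ has a bounded measurable drift and a constant nondegenerate diffusion matrix. Such an equation has a strong solution \cite{Veretennikov}. Hence $w=V_n$.
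\end{proof}

\begin{proof}[Proof of Lemma \ref{elem}]
Write $\kappa=\kappa(\tau)$, $\xi=k^\beta$ and $\xi_1=\kappa^\beta$. For $k\ge\kappa$ we have $\chi=k/\tau$ and $\Lambda=u_1'(\chi)+u_2'(k)$. For $k\le\kappa$ we have $\chi=\xi$ and
\[
\xi\Lambda=\int_\xi^{\xi_1}u_1'+\xi_1u_1'(\xi_1)+\xi_1u_2'(\kappa).
\]
These formulas give the first assertions. They also give (c) and $u_1'(2\chi)\le\Lambda$ when $k\ge\kappa$.

(a) Let $k\le\kappa$. If $2\xi\le\xi_1$, then $\Lambda\ge\xi^{-1}\int_\xi^{2\xi}u_1'\ge u_1'(2\xi)$. Otherwise $\Lambda\ge u_1'(\xi_1)\ge u_1'(2\xi)$. The second inequality follows from the first, since $2\chi(\tau,(\theta/2)^{1/\beta}k)\le\theta\chi(\tau,k)$.

(b) If $k\le\kappa$, then $\Lambda(\tau,k/2)\le2^\beta[\Lambda(\tau,k)+u_1'(\chi/2)]$. If $k>\kappa$, then $z(\tau,k/2)\in[k/2,k]$, and every argument of $u_1'$ in $\Lambda(\tau,k/2)$ is at least $\chi/2$. So $\Lambda(\tau,k/2)\le4u_1'(\chi/2)+2u_2'(k/2)$. The last assertion follows from (a).

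(c) Let $k\le\kappa$ and $I=\int_\xi^{\xi_1}u_1'(\theta c)\,dc$. Then
\[
I\le\theta^{-1}\Big(\xi u_1'(\theta\xi)+\int_\xi^{\xi_1}u_1'\Big),\qquad\xi_1u_1'(\theta\xi_1)\le\xi u_1'(\theta\xi)+I .
\]
Inserting these bounds into $\xi\Lambda_\theta=I+\xi_1u_1'(\theta\xi_1)+\xi_1u_2'(\kappa)$ gives the claim.
\end{proof}

\end{document}
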